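# How Many Real Replicas Are Needed to Stabilise a Saddle Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spherical spin glasses whose replica free energy has $k$-step saddle points with Parisi parameters in the wrong order. We prove that such a saddle point is the exact free energy of finitely many ultrametrically constrained real replicas if and only if an explicit inequality holds at every branching. In a model near its glass transition, the least number of replicas is $2^{k-1}$. The continuum solution is recovered as $k\to\infty$, and unbalanced trees approach it with quasi-polynomially many replicas.

## 1 Introduction

The replica equations of a spin glass usually have many solutions, but only one with an increasing Parisi function $x(q)$ can describe the Gibbs measure. The others can be probed by prescribing the overlaps of several copies of the system, called real replicas [1]. In a truncated model, Ferrero and Virasoro [2] found that an unstable two-step saddle point with $m_1>m_2$ becomes locally stable for two constrained replicas. They conjectured that further constraints would stabilise saddle points with more steps, and that the continuum solution would return in the limit.

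The closest later work is by Baviera and Virasoro [3]. For the pure spherical $p$-spin model they predicted the critical branching number $m_1/m_2$ of a regular tree of replicas. Their calculation rests on a conjectured ultrametric ansatz, and they left its stability and the mixed models open. On the rigorous side, Huang and Sellke [4] bounded the energy of regular trees from above by non-monotone Parisi functions. They reached the continuum solution at infinite depth and branching, and showed that deep binary subtrees are needed for this. Lower bounds obtained by building a tree level by level go back to Subag [5]; see also [6]. These results do not determine which finite trees realise a saddle point.

Here we answer that question for spherical mixed models, with no ansatz. Theorem 1 establishes the conjecture of [2] in these models, proves the threshold of [3], and extends it to all finite trees. Sufficiency combines the ideas of [4, 5]. Necessity is the main step, and it requires solving a two-vector problem exactly. Theorem 2 shows that the continuum solution can be approached with far fewer replicas than the saddle points require.

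## 2 The unconstrained model and its saddle points

### 2.1 The model

Write $\sigma\cdot\sigma'=N^{-1}\sum_i\sigma_i\sigma_i'$. Let $H$ be the centred Gaussian field on $\mathbb R^N$ with covariance $N\xi(\sigma\cdot\sigma')$, where $\xi(q)=\sum_{p\ge2}c_pq^p$ is a polynomial with $c_p\ge0$. The temperature is absorbed in $\xi$, and spins satisfy $\sigma\cdot\sigma=1$.

Outside an exponentially unlikely event, $H/N$ has bounded first and second derivatives on bounded sets. We use this standard fact, with Gaussian concentration, to pass between exact and approximate constraints and between means and typical values.

Take $0=q_0<\dots<q_k<1$. Let $x(q)=m_i>0$ on $(q_{i-1},q_i)$ and $x(q)=1$ on $(q_k,1)$, with no ordering imposed on the $m_i$. With $\Delta(q)=\int_q^1x$, the Crisanti–Sommers functional [7] for $N^{-1}\log Z$ is

$$
C[\Delta]=\frac12\int_0^{q_k}\Big(\xi''\Delta+\frac1\Delta\Big)dq+\frac12\int_{q_k}^1\xi''(q)(1-q)\,dq+\frac12\log(1-q_k).\tag{1}
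$$

The spherical counterpart of the model of [2] is

$$
\xi(q)=(\tfrac12+t)q^2+\tfrac16q^3,\qquad t>0.\tag{2}
$$

Its replica action agrees with that of [2] through third order, up to an overall factor. Its continuum solution is decreasing, as in their case $y<0$.

### 2.2 Unstable saddle points

Define $g$ by $g''=\xi''-\Delta^{-2}$ and $g(0)=g'(0)=0$. The saddle point equations are

$$
g(q_i)=g'(q_i)=0,\qquad i=1,\dots,k.\tag{3}
$$

We call a solution *regular* if

- $m_k\le1$;
- $g''(q_i)<0$ for $0\le i\le k$, so that the replicon eigenvalues are positive;
- $g<0$ on the rest of $[0,1)$.

Its value is denoted by $\Phi_*=C[\Delta]$. For increasing $m_i$ these conditions select the equilibrium solution.

Put $\varphi=(\xi'')^{-1/2}$, whose convexity governs the type of symmetry breaking [8]. Suppose that

$$
\xi''(0)>1,\qquad \varphi''>0\ \text{ on }[0,1],\tag{4}
$$

as in (2). Then $\varphi(q)=1-q$ has a unique root $q_c\in(0,1)$. The continuum solution is $x=-\varphi'$ on $(0,q_c)$. Its value $\Phi_\infty$ is (1) with $\Delta=\varphi$ and $q_k=q_c$.

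**Proposition 1.** *Under (4), for every $k$ there is a solution of (3) with $m_1>\dots>m_k$. For large $k$ it is regular, $m_i/m_{i+1}\le2$, and $\Phi_*-\Phi_\infty\asymp k^{-4}$. In model (2) with $t\le\frac12$, regularity and the bound on the ratios hold for every $k$.*

*Proof.* On an interval $[q,q']$ of length $l$, minimise the strictly convex functional $\int(\xi''\Delta+1/\Delta)$ over positive affine $\Delta$. Call the end values of the minimiser $\Delta^-(q,q')$ and $\Delta^+(q,q')$.

At the minimiser $g''$ is orthogonal to affine functions. So if $g$ and $g'$ vanish at $q$, they vanish at $q'$, and $g''$ changes sign at least twice. Since $g''$ has the sign of the strictly concave function $\Delta-\varphi$, its signs are $-,+,-$. Hence $g''<0$ at both ends and $g<0$ inside. By Rolle's theorem, the slope of $\Delta$ equals $\varphi'$ at an interior point.

Put $I_j=\int_0^l2s^j\Delta(q+s)^{-3}ds$. Differentiating the orthogonality relations gives

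$$
\partial_{q'}\Delta^-=|g''(q')|\,\frac{I_2-lI_1}{I_0I_2-I_1^2}<0 .
$$

Thus $\Delta^-$ decreases from $\varphi(q)$. The matching conditions $\Delta^-(q_i,q_{i+1})=\Delta^+(q_{i-1},q_i)$ therefore determine $q_2,\dots,q_k$ continuously from $q_1$, for as long as $q_k<1$.

As $q_1\to0$, the difference $\Delta^+(q_{k-1},q_k)-(1-q_k)$ tends to $\varphi(0)-1<0$. It is positive when $q_k$ approaches $1$, so it vanishes somewhere. This gives a solution of (3) with decreasing $m_i$. Moreover $q_k>q_c$, so $g''<0$ on $[q_k,1)$.

The orthogonality relations say that $\Delta$ is a least-squares fit of $\varphi$, with a weight that is constant up to a factor $1+O(l)$. At both ends, therefore,

$$
\varphi-\Delta=\tfrac1{12}\varphi''l^2e^{O(l)} .
$$

Matching gives $\log(l_{i+1}/l_i)=O(l_i+l_{i+1})$, and summing shows that all $l_i\asymp1/k$. Hence $q_k-q_c=O(k^{-2})$, $m_i/m_{i+1}=1+O(1/k)$, and $m_k\to-\varphi'(q_c)<1$. The estimate of $\Phi_*$ follows from

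$$
\xi''\Delta+1/\Delta-2/\varphi=(\Delta-\varphi)^2/(\Delta\varphi^2).\tag{5}
$$

Replacing $q_c$ by $q_k$ in $\Phi_\infty$ changes it only by $O((q_k-q_c)^3)$.

In model (2), all $m_i<\frac12$ and $\varphi(q)\ge1-t-q/2$. Since $\Delta>\varphi$ somewhere below $q_k$, we get $q_k<2t$. Then $m_1/m_k\le\big(\frac{1+4t}{1+2t}\big)^{3/2}<2$. ∎

## 3 The constrained model

Let $T$ be a finite rooted tree whose vertices have heights increasing from $0$ at the root to $1$ at the $R$ leaves. A vertex may have a single child. Write $v^-$ for the parent of $v$, and $s_v$ for the number of leaves descending from $v$. Let $Q_{ab}$ be the height of the last common ancestor of leaves $a$ and $b$. With $d\sigma$ the uniform probability on the sphere, define

$$
\Phi(T)=\lim_{\epsilon\to0}\lim_{N\to\infty}\frac1{NR}\,\mathbb E\log\int_{|\sigma^a\cdot\sigma^b-Q_{ab}|\le\epsilon}e^{\sum_aH(\sigma^a)}\prod_ad\sigma^a .
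$$

We say that $T$ is *built on* a saddle point if its leaves have depth $k+1$ and every vertex of depth $i\le k$ has height $q_i$. This covers every ultrametric constraint with overlaps in $\{q_0,\dots,q_k\}$.

**Theorem 1.** *If $T$ is built on a regular saddle point, then $\Phi(T)\ge\Phi_*$. Equality holds if and only if*

$$
\frac{s_v}{s_{v^-}}\le\frac{m_{i+1}}{m_i}\qquad\text{for every }v\text{ of depth }i+1,\quad1\le i<k.\tag{6}
$$

The fractions in (6) sum to one over the children of a vertex. The least number of replicas that realises the saddle point is therefore

$$
R_{\min}=\prod_{i=1}^{k-1}\lceil m_i/m_{i+1}\rceil ,
$$

and a regular tree attains it. In Proposition 1 this is $2^{k-1}$ for large $k$, and for every $k$ in model (2) with $t\le\frac12$. These trees need $\log R\asymp\epsilon^{-1/4}$ to come within $\epsilon$ of $\Phi_\infty$. Unbalanced trees do much better.

**Theorem 2.** *Assume (4). Every tree whose non-leaf vertices have height at most $q_c$ satisfies $\Phi(T)\ge\Phi_\infty$. For small $\epsilon$, some such tree has*

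$$
\Phi(T)\le\Phi_\infty+\epsilon,\qquad \log R=O\Big(\frac{\log^2(1/\epsilon)}{\log\log(1/\epsilon)}\Big).
$$

We first set up the stability test used in both proofs.

### 3.1 Global stability

Consider a Gaussian field $\mathcal H$ on $d$-tuples of vectors, with covariance $N\kappa(A)$. Here $A$ is the matrix of overlaps between two tuples, and $\kappa(A)=\sum_{p\ge2}\langle K_p,A^{\otimes p}\rangle$ is a finite sum with $K_p\succeq0$. Let $\nu_Q$ be the rotation-invariant probability on tuples with Gram matrix $Q\succ0$. Put

$$
F=\lim\frac1N\mathbb E\log\int e^{\mathcal H}d\nu_Q+\frac12\log\det Q,\qquad W=\lim\frac1N\mathbb E\max_{\operatorname{supp}\nu_Q}\mathcal H .
$$

The Gram matrix of independent spins has density $(\det Q)^{N/2}e^{o(N)}$. Hence $R\,\Phi(T)=F$ for $\kappa(A)=\sum_{ab}\xi(A_{ab})$.

Our main external input is the fixed-self-overlap formula of H.-B. Chen [9, eqs. (1.9)–(1.12)], which does not require $\kappa$ to be convex. For $Q=I$ it states that

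$$
2F=\inf_p\Big\{\kappa(I)-\int_0^1\kappa(p)+S(p)\Big\},
$$

$$
S(p)=\sup_\rho\min_{\ell\succ0}\Big\{\int_0^1\!\langle\rho,p-I\rangle+\operatorname{tr}\ell-d-\log\det\ell+\operatorname{tr}\ell^{-1}\rho(0)+\int_0^1\!\log\frac{\det L(s)}{\det\ell}\frac{ds}{s^2}\Big\}.
$$

Here $p\preceq I$ and $\rho\in L^2$ are nondecreasing right-continuous paths of positive semidefinite matrices on $[0,1)$, and $L(s)=\ell+s\rho(s)-\int_0^s\rho$.

We convert this to Crisanti–Sommers form, known for even models from [10, 11]. A *trial* consists of a chain $0=A_0\preceq\dots\preceq A_n$, numbers $0<x_1\le\dots\le x_n$, and a matrix $D_n\succ0$. Set $D_{j-1}=D_j+x_j(A_j-A_{j-1})$ and

$$
\mathcal B=\sum_{j=1}^n\Big\{x_j[\kappa(A_j)-\kappa(A_{j-1})]+\frac1{x_j}\log\frac{\det D_{j-1}}{\det D_j}\Big\}.
$$

**Proposition 2.** *We have*

$$
2F=\inf\{\mathcal B+\kappa(Q)-\kappa(A_n)+\log\det D_n:\ x_n\le1,\ D_n=Q-A_n\},\tag{7}
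$$

$$
W=\inf\{\mathcal G:\ A_n=Q\},\qquad 2\mathcal G=\mathcal B+\langle\nabla\kappa(Q),D_n\rangle.\tag{8}
$$

*Proof.* A linear change of variables reduces to $Q=I$. Let $p=A_j$ and $D=D_j$ on $[x_j,x_{j+1})$, with $x_0=0$ and $x_{n+1}=1$. We claim that

$$
S(p)=\log\det D_n+\sum_jx_j^{-1}\log(\det D_{j-1}/\det D_j).
$$

For the upper bound, take $\ell=D_0^{-1}$ and use $\log\det L\le\operatorname{tr}(DL)-d-\log\det D$. The terms containing $\rho$ cancel, because $\int_r^1D(s)s^{-2}ds=r^{-1}\int_r^1(I-p)$. What remains is the claimed value.

For the lower bound, let $\rho$ start at $0$ and jump by $(D_j^{-1}-D_{j-1}^{-1})/x_j$ at $x_j$. At $\ell=D_0^{-1}$ we have $L=D^{-1}$, so the preceding inequality is an equality. This $\ell$ is the minimiser: the expression is convex in $\ell$, with gradient $I-D_n-\sum_j(D_{j-1}-D_j)/x_j=0$.

Since $\rho\succeq0$, the functional $S$ increases with $p$. Approximating any $p$ from below by step paths proves (7).

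Next, $W=\lim_{\beta\to\infty}F(\beta^2\kappa)/\beta$. A trial for (8) gives one for (7) on dividing the $x_j$ by $\beta$ and conjugating the chain by $(I-D_n/\beta)^{1/2}$. This proves "$\le$" in (8).

Conversely, in a trial for (7) replace $A_j$ by $(1-\epsilon/\beta)A_j$, which does not increase $S$. Multiply the $x_j$ and $D_j$ by $\beta$, append a step to $I$ with $x=\beta$, and add $\epsilon I$ to every $D_j$. The result is a trial for (8). Its value exceeds the original value divided by $\beta$ by at most $O(\epsilon)+O(\beta^{-1}\log(\beta/\epsilon))$. ∎

By continuity, $W\le\mathcal G$ also holds for singular $Q$.

Interpolate a chain and its $D_j$ linearly. The logarithmic terms of $\mathcal B$ then equal $\int\operatorname{tr}(D^{-1}dA)$. Thus, on a fixed chain, $\mathcal G$ is convex in $(x_1,\dots,x_n,D_n)$, whether or not the $x_j$ are ordered. With $U(A)=\int_0^AD^{-1}\,dA\,D^{-1}$,

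$$
2\,\partial_{D_n}\mathcal G=\nabla\kappa(Q)-U(Q),\qquad 2\,\partial_{x_j}\mathcal G=\int_{A_{j-1}}^{A_j}\langle\nabla\kappa-U,dA\rangle.\tag{9}
$$

If all $x_j=\mu$, then $\mathcal G$ does not depend on the chain. In that case $\nabla\kappa-U=\nabla f$, where

$$
f(A)=\kappa(A)+\mu^{-2}\big[\log\det(I-\mu D_0^{-1}A)+\mu\operatorname{tr}D_0^{-1}A\big].\tag{10}
$$

We call $(\mu,D_n)$ a *certificate* if $f(Q)=0$, $\nabla f(Q)=0$, and $f\le0$ on $0\preceq A\preceq Q$.

**Lemma 1.** *A certificate attains the infimum in (8). Likewise, if (10) with $\mu=1$ and $D_0=Q$ is nonpositive on $0\preceq A\prec Q$, then $2F=\kappa(Q)+\log\det Q$.*

*Proof.* On any chain, convexity, (9) and summation by parts give

$$
\mathcal G(\text{trial})\ge\mathcal G(\text{certificate})-\tfrac12\sum_{j<n}(x_{j+1}-x_j)f(A_j)\ge\mathcal G(\text{certificate}).
$$

The same argument applies to (7), with the sum extended to $j=n$ and $x_{n+1}=1$. ∎

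We need these values uniformly over the points at which a tree can branch. For $u\cdot u=q$ and $z\perp u$, let $Y_u(z)$ be $H(u+z)-H(u)$ with its linear term in $z$ removed. This is a mixed model with covariance function

$$
\xi_q(y)=\xi(q+y)-\xi(q)-y\,\xi'(q).
$$

The next lemma uses Subag's uniform concentration idea [5]. Its first step is a disorder chaos argument, in the spirit of [12].

**Lemma 2.** *Fix $q$, $K$ and $\eta>0$. With probability tending to one, the following hold for all $u$ with $u\cdot u=q$ and all subspaces $V\subset u^\perp$ of codimension at most $K$.*

*(a) Suppose $\kappa(A)=\sum\omega_a\omega_b\xi_q(A_{ab})$ has a certificate for the Gram matrix $\Gamma\succ0$. Then $V$ contains a tuple with Gram matrix $\Gamma$ and $\sum_a\omega_aY_u(z^a)\ge N(W-\eta)$.*

*(b) Suppose $\xi_q(y)+\frac y{1-q}+\log(1-\frac y{1-q})\le0$ for $0\le y<1-q$. Let $z$ be uniform on $\{z\perp u,\ z\cdot z=1-q\}$. Then the mean of $e^{Y_u(z)}\mathbf 1\{\operatorname{dist}(z,V)\le\eta\}$ is at least $e^{N(\xi_q(1-q)/2-\eta)}$.*

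*Proof.* (a) Fix $u$ and a small $\theta>0$. Consider the fields $\sqrt{1-\theta}\,Y_u+\sqrt\theta\,Y^j$, where the $Y^j$ are independent copies of $Y_u$. Each has a maximising tuple of value $N(W+o(1))$.

Constrain two tuples, one for each of two such fields, to have a symmetric cross overlap $A\ne0$ with $0\preceq A\preceq\Gamma$. Let $J$ be the $2\times2$ matrix of ones, and $(\mu,D)$ the certificate. In (8) use the chain $0,\ A\otimes J,\ A\otimes J+(\Gamma-A)\otimes I$, with parameters $(x/2,\mu)$ and final matrix $D\otimes I$. This bounds the sum of the two values by

$$
2\,\mathcal G(x,\mu,D)-\tfrac12\theta x\,\kappa(A),
$$

where $\mathcal G$ refers to one tuple and the chain $0,A,\Gamma$. If $\kappa(A)>0$, take $x=\mu$. If $\kappa(A)=0$, then $f(A)<0$, and we take $x$ slightly above $\mu$. In both cases the bound is below $2W$. By compactness, the cross overlap of two maximisers avoids a neighbourhood of every compact set of such $A$.

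By Ramsey's theorem, among sufficiently many maximisers there is a large family with almost the same cross overlap $A$ for all ordered pairs. This $A$ is close to the Gram matrix of the family's mean, as one sees by comparing the means of its two halves. It is therefore almost symmetric and almost between $0$ and $\Gamma$, so it must be small. Letting $\theta\to0$, we obtain for every $L$ a family of $L$ tuples with cross overlaps at most $1/L$, all nearly optimal for $Y_u$.

The average value of such a family has variance $O(N/L)$. Its maximum over families thus falls below $N(W-\eta/3)$ with probability at most $e^{-c\eta^2LN}$. For large $L$ this survives a union bound over a fine net of points $u$, and hence gives a bound for all $u$.

The mean squared distance of the $L$ tuples from any $V$ is $O(K/L)$. Projecting them onto $V$ and restoring their Gram matrices costs $O(N\sqrt{K/L})$ on average. One of the resulting tuples proves (a).

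(b) For $A\succeq0$ and $p\ge2$ we have $\sum_{ab}|A_{ab}|^p\le\operatorname{tr}A^p$. So the second part of Lemma 1 applies to $L$ orthogonal copies, and gives the value $\xi_q(1-q)/2$ per copy. The same concentration argument makes this lower bound uniform in $u$, for the integral over $L$ vectors with overlaps at most $1/L$.

At most $B=O(K/\eta^2)$ of these vectors are farther than $\eta$ from $V$. If $Z$ is the mean in (b), the $L$-fold integral is therefore at most $L^Be^{O(BN)}Z^{L-B}$. Take $L$ large. ∎

### 3.2 Constrained saddle points

The upper bound adapts the trial functions of [4] to unequal branches.

**Lemma 3.** *Let $\Delta$ be continuous on $T$, with constant slope $-m_v<0$ on the edge ending at $v$, and equal to $1-q$ on edges ending at leaves. Suppose $m_v/s_v$ is nondecreasing from the root to the leaves. Then $\Phi(T)$ is at most the average of $C[\Delta]$ over the $R$ root-to-leaf paths.*

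*Proof.* Order the edges that do not end at leaves by increasing $x_v=m_v/s_v$, putting parents first in a tie. At step $v$, add $(q_v-q_{v^-})\mathbf 1_v\mathbf 1_v^{\mathsf T}$ to the chain. Here $q_v$ is the height of $v$, and $\mathbf 1_v$ indicates the leaves descending from it.

This step changes $\kappa$ by $s_v^2[\xi(q_v)-\xi(q_{v^-})]$. The vector $\mathbf 1_v$ is an eigenvector of $D_j$, with eigenvalue $\Delta(v^-)$ before the step and $\Delta(v)$ after it. The step therefore contributes

$$
s_v\Big\{m_v[\xi(q_v)-\xi(q_{v^-})]+\frac1{m_v}\log\frac{\Delta(v^-)}{\Delta(v)}\Big\}
$$

to $\mathcal B$. The final matrix is diagonal, with entries $1-q_{a^-}$. Substitute in (7) and use $\int_0^1x\,\xi'=\int_0^1\xi''\Delta$ along each path. ∎

For a tree built on a regular saddle point, (6) and $m_k\le1$ are precisely the hypothesis of Lemma 3. Hence (6) implies $\Phi(T)\le\Phi_*$.

For the lower bound, consider $\xi_{q_{i-1}}$ on vectors of squared length $q_i-q_{i-1}$. The pair $(m_i,\Delta(q_i))$ is a certificate, because $f(y)=g(q_{i-1}+y)$. Its value is

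$$
E_i=\frac12\int_{q_{i-1}}^{q_i}\Big(\xi''\Delta+\frac1\Delta\Big)dq .
$$

Starting from the origin, assign a point to each non-leaf vertex by Lemma 2(a). Take each increment orthogonal to all earlier increments and to the gradient of $H$ at its base. Each edge at level $i$ then adds at least $N(E_i-\eta)$ to $H$.

Now integrate over the leaves one at a time, each in a thin band around the point of its parent. Such a band has measure $(1-q_k)^{N/2}$ to exponential order. Since $g\le0$ on $[q_k,1)$, Lemma 2(b) applies. It allows each leaf increment to be almost orthogonal to all earlier increments and to the gradient. All overlaps are then within $O(\eta)$ of $Q$, and

$$
\Phi(T)\ge\sum_iE_i+\tfrac12\xi_{q_k}(1-q_k)+\tfrac12\log(1-q_k)=\Phi_*.\tag{11}
$$

It remains to show that (11) is strict when (6) fails.

### 3.3 Too few replicas

Fix $i<k$ with $w_*=m_{i+1}/m_i<1$. In this subsection, replace $\xi$ by $\xi_{q_{i-1}}$ and shift $g$ and $\Delta$ accordingly. Rescale the field and the lengths so that $m_i=1$ and $\Delta(q_i)=1$. Call the two interval lengths $r$ and $\tau$. Then

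$$
\Delta(y)=1+r-y\ \text{ on }[0,r],\qquad \Delta(y)=1-w_*(y-r)\ \text{ on }[r,r+\tau].
$$

Also $g\le0$ on $[0,r+\tau]$, with nondegenerate double zeros at $0,r,r+\tau$ and no others. This forces $\deg\xi\ge3$.

We optimise a parent and one child together. For $0<w<1$ put

$$
\omega=(1-w,w),\quad \Omega=\operatorname{diag}\omega,\quad \kappa(A)=\sum\omega_a\omega_b\,\xi(A_{ab}),
$$

$$
P=r\mathbf 1\mathbf 1^{\mathsf T},\qquad \Gamma=P+\tau e_2e_2^{\mathsf T}.
$$

On the chain $0,P,\Gamma$, consider $\mathcal G$ as a function of $(x_1,x_2,D_2)$, at the point

$$
\zeta_w=\Big(1,\ \frac{w_*}w,\ \operatorname{diag}\Big(\frac1{1-w},\frac{1-w_*\tau}w\Big)\Big).
$$

Here $D_1=\Omega^{-1}$ and $D_0=\Omega^{-1}+P$. Along the first segment $\nabla\kappa-U=g'(A_{22})\,\omega\omega^{\mathsf T}$, and along the second it equals $w^2g'(A_{22})\,e_2e_2^{\mathsf T}$. By (9), $\zeta_w$ is a critical point. Substitution gives

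$$
\mathcal G(\zeta_w)=E_i+wE_{i+1}.\tag{12}
$$

The Hessian at $\zeta_w$ is positive definite. Indeed, a null direction must satisfy $\delta D\,D^{-1}dA=0$ along the whole chain. On the second segment this gives $\delta x_2=0$ and $\delta D_2\,e_2=0$. On the first it gives $\delta x_1=0$ and $\delta D_2\,\omega=0$. Hence $\delta D_2=0$.

At $w=w_*$ we have $x_1=x_2=1$, so (10) defines a function $f$.

**Lemma 4.** *At $w=w_*$, the function $f$ is negative on $0\preceq A\preceq\Gamma$, except at $0$, $P$ and $\Gamma$. At these points $f$ and $\nabla f$ vanish, and the Hessian of $f$ is negative definite.*

*Proof.* The vanishing of $f$ and $\nabla f$ follows from the computation above. Write

$$
B=P-A=\begin{pmatrix}\alpha&\gamma\\\gamma&\delta\end{pmatrix},\qquad M=\Omega^{1/2}B\,\Omega^{1/2},
$$

$$
h(y)=y-\log(1+y),\qquad \chi(y)=\xi(r-y)-\xi(r)+y\,\xi'(r).
$$

Expanding about $P$ gives the identity

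$$
f(A)=\sum\omega_a\omega_b\,\chi(B_{ab})-\operatorname{tr}h(M).\tag{13}
$$

Moreover, $\chi(y)-g(r-y)$ equals $h(y)$ on $[0,r]$ and $w^{-2}h(wy)$ on $[-\tau,0]$.

Let $A$ maximise $f$ on the domain, so that $f(A)\ge0$. We distinguish three cases.

*Case $A_{12}<0$.* Reversing the sign of $A_{12}$ gives a matrix $A'$ in the domain with $\kappa(A')\ge\kappa(A)$. With $b=4r|A_{12}|$,

$$
f(A')-f(A)\ge-\log\Big(1-\frac b{\det(D_0-A')}\Big)-\frac b{\det D_0}>0 .
$$

This contradicts maximality.

*Case $0\le A_{12}\le r$.* Suppose first that $\delta\ge0$. The function $h(\sqrt{\cdot}\,)$ is concave and vanishes at zero, so it is subadditive. If $\lambda_j>-1$ are the eigenvalues of $M$, then

$$
\sum\omega_a\omega_bh(B_{ab})\le h\big(\sqrt{\operatorname{tr}M^2}\big)\le\sum_jh(|\lambda_j|)\le\operatorname{tr}h(M).\tag{14}
$$

Thus $f(A)\le\sum\omega_a\omega_b\,g(A_{ab})$.

If $\delta<0$, use

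$$
\operatorname{tr}h(M)=h(M_{11})+h(M_{22})-\log\Big(1-\frac{M_{12}^2}{(1+M_{11})(1+M_{22})}\Big).
$$

The term $h(M_{22})$ cancels in (13), and the last term is smaller at $\delta=0$. The same bound on $f$ therefore holds.

So every entry of $A$ is a zero of $g$. Within the domain this leaves $0$, $P$, $\Gamma$ and possibly $re_2e_2^{\mathsf T}$. For the last of these, $M$ has a negative eigenvalue, so (14) is strict and $f<0$.

*Case $A_{12}>r$.* We first show that $\nabla f(A)=0$, even if $A$ is on the boundary. Define $A'$ by

$$
(D_0-A')^{-1}=D_0^{-1}+\nabla\kappa(A).
$$

The Schur product theorem gives $0\preceq\nabla\kappa(A)\preceq\nabla\kappa(\Gamma)=D_2^{-1}-D_0^{-1}$. Hence $0\preceq A'\preceq\Gamma$. Unless $A'=A$,

$$
\langle\nabla f(A),A'-A\rangle=\big\langle(D_0-A')^{-1}-(D_0-A)^{-1},A'-A\big\rangle>0 .
$$

Maximality forces $A'=A$, which means $\nabla f(A)=0$.

Now $\gamma<0$, and $\alpha>0$ because $\Gamma-A\succeq0$. Decrease $n=\gamma^2$ slightly, keeping $\delta$ and $\det(I+M)$ fixed. Then $\alpha$ is affine in $n$, with slope $w/(1+w\delta)>0$.

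This curve stays in the domain. The entry $A_{11}$ increases and $A_{12}>0$ decreases, so $A\succeq0$. Also $\det(\Gamma-A)=\alpha(\tau+\delta)-n$ has $n$-derivative $-(1-w\tau)/(1+w\delta)<0$.

Along the curve, (13) becomes

$$
f=(1-w)^2\chi(\alpha)+2w(1-w)\sum_{p\ge2}\frac{\xi^{(p)}(r)}{p!}\,n^{p/2}-(1-w)\alpha+\text{const}.
$$

This is strictly convex in $n$, and its derivative vanishes at the starting point. So $f$ increases along the curve, a contradiction.

Finally, the Hessian in a direction $X$ is

$$
\sum\omega_a\omega_b\,\xi''(A_{ab})X_{ab}^2-\operatorname{tr}\big[((D_0-A)^{-1}X)^2\big].
$$

At $P$ it equals $g''(r)\sum\omega_a\omega_bX_{ab}^2$. At $0$ it is at most $g''(0)$ times that sum, since $D_0\preceq(1+r)\Omega^{-1}$. At $\Gamma$ the coefficients of $\omega_a\omega_bX_{ab}^2$ are $g''(r)$, $\xi''(r)-(1-w\tau)^{-1}<g''(r)$, and $g''(r+\tau)$. All are negative. ∎

**Lemma 5.** *For $w$ slightly above $w_*$, the two-vector problem has a certificate, and $W>E_i+wE_{i+1}$.*

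*Proof.* Put $\epsilon=w-w_*$. By the implicit function theorem, the restriction of $\mathcal G$ to $x_1=x_2$ has a critical point $\zeta$ within $O(\epsilon)$ of $\zeta_{w_*}$. Its function $f_w$ vanishes, with its gradient, at $0$ and $\Gamma$. Also $f_w-f=O(\epsilon)$ in $C^2$.

By (9), $\nabla\mathcal G(\zeta)=\frac12(f_w(P),-f_w(P),0)$. Strong convexity gives

$$
-\tfrac12f_w(P)\,(1-w_*/w)=\langle\nabla\mathcal G(\zeta),\zeta-\zeta_w\rangle\ge c\,\epsilon^2 .
$$

Hence $f_w(P)\le-c'\epsilon$. Near $P$, Lemma 4 then yields

$$
f_w(A)\le-c'\epsilon+C\epsilon|A-P|-c''|A-P|^2<0
$$

for small $\epsilon$. Near $0$ and $\Gamma$, concavity gives $f_w\le0$. Elsewhere $f_w<0$ by continuity.

Thus $\zeta$ is a certificate. Lemma 1 and (12) give $W=\mathcal G(\zeta)>\mathcal G(\zeta_w)=E_i+wE_{i+1}$. ∎

*End of the proof of Theorem 1.* Suppose a vertex $v$ of depth $i+1$ has $w=s_v/s_{v^-}>w_*$. Choose $w_1\in(w_*,w)$ to which Lemma 5 applies.

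Repeat the construction leading to (11), but place $v^-$ and $v$ together, using Lemma 2(a) with weights $(1-w_1,w_1)$. Let $NX$ and $NX'$ be the increments of $H$ on the edges ending at $v^-$ and $v$. For some $c>0$ independent of $\eta$,

$$
X+w_1X'\ge E_i+w_1E_{i+1}+c-\eta .
$$

If $X'<E_{i+1}-\eta$, choose the point of $v$ again by the scalar case of Lemma 2(a), which only increases $X'$. In either case

$$
X+wX'\ge E_i+wE_{i+1}+c-2\eta .
$$

These two edges contribute $Ns_{v^-}(X+wX')$ to $\sum_aH(\sigma^a)$. All other edges are treated as before. Hence $\Phi(T)\ge\Phi_*+c\,s_{v^-}/R>\Phi_*$. ∎

### 3.4 The continuum solution

We now prove Theorem 2. Insert a vertex at height $q_c$ on every root-to-leaf path that lacks one, which leaves $Q$ unchanged. The affine minimiser in the proof of Proposition 1 gives a certificate on each edge below $q_c$. By (5), its value is at least $\int1/\varphi$ over that edge. Lemma 2(b) applies at $q_c$, because $\xi''\le(1-q)^{-2}$ above $q_c$. The construction leading to (11) therefore gives $\Phi(T)\ge\Phi_\infty$.

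For the upper bound, take $l=q_c/n$ with $n$ large. Choose $\rho=C_0l$ so that consecutive chord slopes of $\varphi$ on this grid have ratio at least $1-\rho$. Fix an integer $s_0\ge\varphi'(0)/\varphi'(q_c)$.

Give the root one child, at height $l$, carrying all $R$ leaves. Continue from a vertex of height $q$ carrying $s$ leaves as follows.

- If $q<q_c$ and $s\ge s_0/\rho$, give it two children at height $q+l$, carrying $\lceil\rho s\rceil$ and $s-\lceil\rho s\rceil$ leaves.
- If $q<q_c$ and $s<s_0/\rho$, *stop*: give it $s$ children at height $q_c$, each carrying one leaf.
- If $q=q_c$, attach its $s$ leaves.

Put $\Delta=\varphi$ at every non-leaf vertex and interpolate linearly. We check the hypothesis of Lemma 3. At a binary split, both fractions are at most $1-\rho$. At a stop, $s\ge s_0$. Every edge ending at height $q_c$ has $m_v<1$, since $\varphi(q)<1-q$ below $q_c$.

By (5), a path without a stop has $C[\Delta]=\Phi_\infty+O(l^4)$. A path with a stop has $C[\Delta]=\Phi_\infty+O(1)$.

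The path to a uniformly chosen leaf takes the smaller child with probability at most $2\rho$ at each split. After $j$ such choices it still carries at least $R\rho^j(1-2\rho)^n\ge cR\rho^j$ leaves. Take $R=\lceil s_0\rho^{-J}/c\rceil$. A stop then requires at least $J$ choices of the smaller child, which has probability at most $(2C_0q_c)^J/J!$. Thus

$$
\Phi(T)\le\Phi_\infty+O(n^{-4})+O\big((2C_0q_c)^J/J!\big).
$$

Choose $n$ a large multiple of $\epsilon^{-1/4}$ and $J=\lceil2\log(1/\epsilon)/\log\log(1/\epsilon)\rceil$. Then $\log R=O(J\log n)$, as required. ∎

## 4 Discussion

Condition (6) has a simple reading, suggested in [3] by analogy with the generalised random energy model. Giving up an amount $\delta$ of $H/N$ at level $i$ makes about $e^{Nm_i\delta}$ clusters available. Among them, one has a child whose value is higher by $m_i\delta/m_{i+1}$. The exchange pays if that child carries more than a fraction $m_{i+1}/m_i$ of the replicas. Lemmas 4 and 5 prove this threshold for the correlated landscape. A related saturation at a finite number of replicas has been predicted for the binary perceptron [13].

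For $k=2$ and two replicas in model (2), we recover the identification of [2], with its halving of $m_1$. It now holds as a statement about the true free energy, rather than about local stability within an ansatz. Each further step doubles the number of replicas needed. Exact realisation of the saddle points is thus exponentially expensive, while by Theorem 2 approximation of their limit is not.

Our results concern spherical spin systems, and we have not diagonalised the Hessian of the truncated functional of [2]. The minimality of $R_{\min}$ is among ultrametric constraints at the saddle point overlaps. We do not know whether the bound in Theorem 2 is optimal.
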